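\documentclass{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{strategy}[theorem]{Strategy}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\GdRB}{\mathrm{G}_{\mathrm{dRB}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
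\DeclareMathOperator{\dist}{dist}

\title{A Gap Theorem for De Rham-Betti Classes on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ji proved that the de Rham-Betti group equals the Mumford-Tate group for simple abelian fourfolds of type IV and for simple CM abelian varieties of prime dimension. We prove a Diophantine strengthening. On a given power of such a variety, suppose that a rational Betti class and a de Rham class defined over a number field of bounded degree have height at most $N$ and lie within $N^{-\kappa}$ of each other. For a suitable constant $\kappa$, the two classes then coincide and are Hodge classes. A power of $N$ is the best possible order of magnitude. We obtain the same result for Hilbert-Blumenthal abelian varieties without CM, Mumford's fourfolds, Fermat Jacobians, all their products, and K3 surfaces with totally real Hodge endomorphism field, apart from one rank. We also treat all abelian surfaces, with $\kappa$ depending on the Betti class.
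\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $\qbar$ and let $M=\HH^j(X^r)(k)$. The comparison isomorphism $\rho:M_{\dR}\otimes_{\qbar}\CC\to M_{\mathrm B}\otimes_\Q\CC$ relates its de Rham and Betti realizations. A class $\beta\in M_{\mathrm B}$ is a de Rham-Betti (dRB) class if $\beta=\rho(\alpha)$ for some $\alpha\in M_{\dR}$. For an abelian variety $A$, the equality $\GdRB(A)=\MT(A)$ says that all dRB classes on powers of $A$ are Hodge classes. The goal of this article is to reach the same conclusion when $\beta$ is only close to $\rho(\alpha)$.

\begin{definition}\label{defgap}
We say that $M$ has the \emph{gap property} if for every $d\geq1$ there is $\kappa>0$ such that the following holds for all $N\geq2$. If $\alpha\in M_{\dR}$ and $\beta\in M_{\mathrm B}$ have height at most $N$, if $\alpha$ has degree at most $d$, and if
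\[
\|\rho(\alpha)-\beta\|<N^{-\kappa},
\]
then $\rho(\alpha)=\beta$ and $\beta$ is a Hodge class. We say that $X$ has the gap property if every $\HH^j(X^r)(k)$ has it.
\end{definition}

\begin{theorem}[see Theorem \ref{general} and Section \ref{secexamples}]\label{main}
Let $X$ be one of the following varieties over $\qbar$. Then $X$ has the gap property.
\begin{enumerate}
\item A simple abelian fourfold of type IV.
\item A simple CM abelian variety of prime dimension.
\item Any finite product whose factors are taken from this list:
\begin{enumerate}[label=(\alph*)]
\item abelian varieties with complex multiplication by an abelian extension of $\Q$;
\item non-CM abelian varieties $A$ such that $\End^\circ(A)$ contains a totally real field of degree $\dim A$;
\item abelian fourfolds of Mumford's type;
\item abelian varieties whose endomorphism algebra is an imaginary quadratic field acting with multiplicities $(2,2)$, or $(1,n-1)$ with $n\geq4$ even.
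\end{enumerate}
\item A K3 surface whose transcendental cohomology $T$ has a totally real Hodge endomorphism field $F$ with $\dim_FT\neq5$.
\end{enumerate}
\end{theorem}

The first two classes are those of Ji's main theorem \cite[Theorem 1.1]{Ji}. The third contains all products of elliptic curves and, up to isogeny, all Fermat Jacobians. Without any condition on endomorphisms we prove the following.

\begin{theorem}[= Corollary \ref{weight} and Theorem \ref{surfaces}]\label{second}
Let $A$ be an abelian variety over $\qbar$ and let $M=\HH^j(A^r)(k)$.
\begin{enumerate}
\item If $j\neq2k$, then $M$ has the gap property.
\item If $\dim A=2$, then the conclusion of Definition \ref{defgap} holds with $\kappa$ depending also on $\beta$.
\end{enumerate}
\end{theorem}

For fixed $\beta$, approximating the coordinates of $\rho^{-1}(\beta)$ in $\Q(\sqrt{-1})$ gives classes $\alpha$ of height at most $N$ at distance $O(N^{-1})$. So only the value of $\kappa$ could be improved.

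\subsection{De Rham-Betti Classes and Earlier Work}

The group $\GdRB(A)$ was introduced by Andr\'e \cite{An04}. It is a reductive subgroup of $\MT(A)$, and is therefore determined by its invariants \cite{KSV}. Hence the case $\rho(\alpha)=\beta$ of the gap property gives $\GdRB(A)=\MT(A)$.

Andr\'e and Bost-Charles \cite{BC} deduced from W\"ustholz's analytic subgroup theorem that dRB classes in $\HH^2(A)(1)$ are divisor classes. Kreutz, Shen and Vial \cite{KSV} determined the dRB groups of products of elliptic curves, of abelian surfaces with $\End(A)\neq\Z$, and of hyper-K\"ahler varieties of large Picard rank. Ji showed that $\GdRB(A)$ always contains the homotheties \cite{JiW}, and then treated the first two classes of Theorem \ref{main}.

A preprint of OpenAI from December 2026 \cite{OAI} announces a general theorem on algebraic relations among periods. We know it through the accounts in \cite{Ising,Wa,Xi}. According to these, the $\qbar$-Zariski closure of a period matrix is stable under the Mumford-Tate group. This gives $\GdRB(A)=\MT(A)$ for every $A$, so we claim no novelty for the equality of groups. The reported statements are qualitative. They do not imply the gap property, because a Zariski generic point can have arbitrarily good algebraic approximations. Our contribution is the inequality, and our proofs do not use \cite{OAI}.

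\begin{remark}
We expect every abelian variety over $\qbar$ to have the gap property, but we do not prove this. The first missing cases are uniformity in $\beta$ for surfaces with $\End(A)=\Z$, threefolds whose endomorphism algebra is $\Q$ or imaginary quadratic, and certain products of two simple CM surfaces. We do not compute $\kappa$.
\end{remark}

\subsection{Outline of the Proof}

\begin{strategy}
We study the stabilizer of $\beta$ in the Mumford-Tate group. If it spans a smaller matrix algebra than the whole group, then a small value of $\rho(\alpha)-\beta$ forces a nonzero linear form in periods to be small, which is impossible. We then multiply $A$ by an auxiliary abelian variety, chosen so that every stabilizer of a non-Hodge class is detected in this way or by the number $\pi$.
\end{strategy}

Section \ref{seclinear} carries out the first step, uniformly in $\alpha$ and $\beta$. Section \ref{secgroups} constructs the auxiliary variety from twists of spin representations, exterior powers and characters. Section \ref{secexamples} checks the resulting criterion. For an abelian surface with $\End(A)=\Z$, the subgroup $\mathrm{Sym}^3\mathrm{GL}_2$ escapes this test. Section \ref{secsurfaces} excludes it by a separate transcendence argument.

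\subsection{Notation and Conventions}
\begin{enumerate}
\item We fix $\qbar\subset\CC$. We put $\Gamma=\Gal(\qbar/\Q)$ and write $\iota\in\Gamma$ for complex conjugation. A Hodge class is a rational class of type $(0,0)$.
\item Vector spaces carry fixed bases and norms. The degree of a vector $x$ is the degree of the field generated by its coordinates. We write $h(x)$ for the absolute logarithmic Weil height of $(1:x)$, and say that $x$ has height at most $N$ if $h(x)\leq\log N$. Other choices of bases only change $\kappa$.
\item The letters $C$ and $c$ denote positive constants that may change from line to line.
\end{enumerate}

\section{Stabilizers of Approximate De Rham-Betti Classes}\label{seclinear}

In this section we show that the stabilizer of an approximate dRB class is large in a linear sense (Proposition \ref{stabilizer}). This holds for every abelian variety.

\begin{setup}\label{setuptorsor}
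Let $B\neq0$ be an abelian variety over $\qbar$ and put $W=\HH^1(B,\Q)$. Let $\langle B\rangle$ be the Tannakian category of Hodge structures generated by $W$. It contains $\Q(-1)$, on which $\MT(B)$ acts by a character $\nu$.

By Deligne's theorem on absolute Hodge classes \cite{De82}, every $M\in\langle B\rangle$ has a de Rham realization over $\qbar$, so Definition \ref{defgap} applies to it. The tensor isomorphisms from the de Rham to the Betti realization form an affine $\qbar$-variety $\Omega$. It is a left torsor under $\MT(B)_{\qbar}$, and $\rho\in\Omega(\CC)$.

Let $\mathcal L_1\subset\mathcal O(\Omega)$ be the $\qbar$-span of the matrix entries of $\omega\in\Omega$ on $\HH^1(B)$. Let $\mathcal L_2$ be the span of $1$ and of the entry of $\omega$ on $\Q(-1)$. The value of this entry at $\rho$ is $2\pi\sqrt{-1}$.
\end{setup}

We need two transcendence results. The first is the analytic subgroup theorem for universal vector extensions.

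\begin{theorem}[\cite{Wu}; see also \cite{HW}]\label{wustholz}
Let $B$ be an abelian variety over $\qbar$, let $\eta\in\HH^1_{\dR}(B/\qbar)$ and let $\gamma\in\HH_1(B,\Q)$. If $\int_\gamma\eta=0$, then there is an abelian subvariety $B'\subset B$ with $\gamma\in\HH_1(B',\Q)$ and $\eta|_{B'}=0$.
\end{theorem}

\begin{theorem}[\cite{Ga}]\label{gaudron}
Let $E$ be a commutative algebraic group over $\qbar$, and let $u\in\Lie E_\CC$ satisfy $\exp u\in E(\qbar)$. For every $d$ there is $C$ with the following property. Every $\qbar$-linear form $\ell$ on $\Lie E$ of degree at most $d$ and height at most $N$, where $N\geq2$, satisfies $\ell(u)=0$ or $|\ell(u)|\geq N^{-C}$.
\end{theorem}

\begin{lemma}\label{linear}
For every $d$ there is $C$ such that every nonzero $g\in\mathcal L_1\cup\mathcal L_2$ of degree at most $d$ and height at most $N$, where $N\geq2$, satisfies $|g(\rho)|\geq N^{-C}$.
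\end{lemma}

\begin{proof}
A basis $\gamma_1,\dots,\gamma_n$ of $\HH_1(B,\Z)$ defines a class $\gamma\in\HH_1(B^n,\Z)$. Each $g\in\mathcal L_1$ has the form $\omega\mapsto\langle\gamma,\omega(\eta)\rangle$, where $\eta\in\HH^1_{\dR}(B^n)$ can be chosen to depend linearly on $g$. If $g(\rho)=0$, Theorem \ref{wustholz} provides a subvariety $B'\subset B^n$. Restriction to $B'$ commutes with every $\omega\in\Omega$, so $g=0$.

Thus $g(\rho)\neq0$ for $g\neq0$. We apply Theorem \ref{gaudron} to the period $\gamma$ of the universal vector extension of $B^n$. For $\mathcal L_2$, use the transcendence of $\pi$ and the point $(1,2\pi\sqrt{-1})$ of $\Lie(\mathbb G_a\times\mathbb G_m)$.
\end{proof}

\begin{lemma}\label{heights}
Let $Z\subset\mathbb A^a\times\mathbb A^b$ be a constructible set defined over a number field $K$. There is $C$ such that, whenever $s\in\qbar^a$ lies in the projection of $Z$, some $(s,x)\in Z(\qbar)$ satisfies $[K(s,x):K(s)]\leq C$ and $h(x)\leq C(h(s)+1)$.
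\end{lemma}

\begin{proof}
Let $S$ be an irreducible component of the closure of the projection. The fibre of $Z$ over the generic point of $S$ has a point algebraic over $K(S)$. Spreading it out gives a finite cover $U'\subset Z$ of a dense affine open subset $U\subset S$. The coordinates of $x$ on $U'$ satisfy fixed monic equations with coefficients regular on $U$. This gives both bounds for $s\in U$. We conclude by Noetherian induction.
\end{proof}

\begin{definition}
A connected $\Q$-subgroup $H\subset\MT(B)$ is \emph{linearly dense} if $\nu|_H\neq1$ and if $H$ and $\MT(B)$ span the same subalgebra of $\End(W_{\qbar})$.
\end{definition}

\begin{proposition}\label{stabilizer}
Let $M\in\langle B\rangle$ and $d\geq1$. There is $\kappa$ such that, for all $N,\alpha,\beta$ as in Definition \ref{defgap}, the inequality $\|\rho(\alpha)-\beta\|<N^{-\kappa}$ implies the following.
\begin{enumerate}
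\item There is $\omega\in\Omega(\qbar)$ with $\omega(\alpha)=\beta$.
\item The identity component $H$ of the stabilizer of $\beta$ in $\MT(B)$ is linearly dense.
\end{enumerate}
If in addition $\beta$ is a Hodge class, then $\rho(\alpha)=\beta$.
\end{proposition}

\begin{proof}
Let $f_i\in\mathcal O(\Omega)$ be the coordinates of $\omega\mapsto\omega(\alpha)-\beta$, and let $Y$ be their common zero set. The $f_i$ depend linearly on $s=(\alpha,\beta)$. In particular the number of components of $Y$ is bounded independently of $s$. Each component has the form $H\omega_1$.

Suppose that (1) or (2) fails. We claim that each component $H\omega_1$ lies in the zero set of a nonzero $g\in\mathcal L_1\cup\mathcal L_2$. This is vacuous if $Y$ is empty. If $\nu|_H=1$, the entry of $\omega$ on $\Q(-1)$ is constant on $H\omega_1$, which gives $g\in\mathcal L_2$. Otherwise some linear form $\ell$ on $\End(W_{\qbar})$ vanishes on $H$ but not on $\MT(B)$, and we take $g(\omega)=\ell(\omega\omega_1^{-1})$.

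The product of these functions vanishes on $Y$. By the effective Nullstellensatz \cite{Kol} there is an identity
\begin{equation}\label{certificate}
g_1\cdots g_r=\sum_iq_if_i\quad\text{on }\Omega,\qquad g_j\in(\mathcal L_1\cup\mathcal L_2)\setminus\{0\}.
\end{equation}
Here $r\geq0$ is bounded, and the $q_i$ lie in a finite-dimensional subspace of $\mathcal O(\Omega)$, both independently of $s$.

For each $r$, the tuples $(s,(g_j),(q_i))$ satisfying \eqref{certificate} form a constructible set. By Lemma \ref{heights} we may therefore choose the $g_j$ and $q_i$ of bounded degree and of height at most $N^C$. Evaluating at $\rho$ and using Lemma \ref{linear}, we get
\[
N^{-C}\leq|g_1(\rho)\cdots g_r(\rho)|\leq N^C\|\rho(\alpha)-\beta\|.
\]
This is impossible for large $\kappa$.

Finally, if $\beta$ is a Hodge class, then $Y$ is stable under $\MT(B)$. So (1) gives $Y=\Omega$.
\end{proof}

The last assertion of the next lemma is the group-theoretic counterpart of the main result of \cite{JiW}.

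\begin{lemma}\label{dense}
Let $H\subset\MT(B)$ be linearly dense. The irreducible constituents of $W_{\qbar}$ remain irreducible under $H$, and non-isomorphic ones remain non-isomorphic. The group $H$ is reductive, its centre is central in $\MT(B)$, and it contains the homotheties.
\end{lemma}

\begin{proof}
Submodules of $W_{\qbar}$, and maps between them, depend only on the algebra spanned by the group. This proves the first assertion. It also shows that the faithful $H$-module $W$ is semisimple, so $H$ is reductive. The centre of $H$ commutes with this algebra, hence with $\MT(B)$.

Since $\nu|_H\neq1$, the centre of $H$ contains a nontrivial $\R$-split torus. The connected centre of $\MT(B)$ is compact modulo the homotheties, so this torus is the group of homotheties.
\end{proof}

\begin{corollary}\label{weight}
Every $M\in\langle B\rangle$ which is pure of nonzero weight has the gap property.
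\end{corollary}

\begin{proof}
In Proposition \ref{stabilizer} the homotheties fix $\beta$. Hence $\beta=0$ and $\alpha=0$.
\end{proof}

\section{Linearly Dense Subgroups of Mumford-Tate Groups}\label{secgroups}

The main result of this section is Theorem \ref{general}, a sufficient condition for the gap property in terms of the Mumford-Tate group.

\subsection{Admissible Groups}

\begin{setup}\label{setupgroup}
Let $A$ be an abelian variety over $\qbar$ and put $G=\MT(A)$. Let $\mu$ be the cocharacter acting by $z^p$ on classes of type $(p,q)$. Write $\fs=\bigoplus_i\fs_i$ for the decomposition of $\Lie(G^{\mathrm{der}})_{\qbar}$ into simple factors, and let $m\in\fs_\CC$ be the component of $d\mu(1)$.

We recall some standard facts \cite{De79}. We have $\overline m=-m$, the eigenvalues of $\mathrm{ad}\,m$ lie in $\{0,\pm1\}$, and $(-1)^{\mathrm{ad}\,m}$ is a Cartan involution. So $\iota$ sends each representation of $\fs$ to its dual, and each $\fs_i$ is defined over $\R$. The real form of $\fs_i$ is compact exactly when $m$ has component zero in it. By the minimality of $G$, every $\Gamma$-orbit of factors contains a noncompact one.

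For $\chi\in X^*(G_{\qbar})\otimes\Q$ and $\sigma\in\Gamma$, put $\phi_\chi(\sigma)=\langle{}^\sigma\chi,\mu\rangle$. Again by minimality, $\chi\mapsto\phi_\chi$ is injective. The Galois action becomes right translation of functions. Let $X^0(G)$ be the submodule of rational characters that are trivial on the homotheties. They satisfy $\phi_\chi(\iota\sigma)=-\phi_\chi(\sigma)$. We call $\chi\in X^0(G)$ \emph{ternary} if $\chi\neq0$ and $\phi_\chi$ takes its values in $\{0,\pm1\}$. For a quotient $Q$ of $G$, we let $X^0(Q)\subset X^0(G)$ consist of the characters coming from $Q$.
\end{setup}

\begin{definition}
A factor $\fs_i$ is \emph{admissible} if it has one of the following forms.
\begin{enumerate}
\item[(O)] $\fs_i=\mathfrak{so}(R)$ with $\dim R=3$ or $\dim R\geq6$, and on each conjugate ${}^\sigma R$ the element $m$ acts by zero or with eigenvalues $1,-1,0,\dots,0$.
\item[(U)] $\fs_i=\mathfrak{sl}(R)$ with $\dim R=n\geq4$ even, and on each ${}^\sigma R$ the element $m$ acts by zero or with two eigenspaces, of dimensions $1$ and $n-1$.
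\end{enumerate}
A quotient $Q$ of $G$ is \emph{admissible} if all its simple factors are admissible and every simple $\Gamma$-submodule of $X^0(Q)$ contains a ternary character.
\end{definition}

Every factor $\mathfrak{sl}_2$ has type (O), with $R$ the adjoint representation. Quotients of admissible groups are admissible.

\subsection{The Auxiliary Abelian Variety}

Fix a choice of $R$ for each admissible factor. The \emph{test representations} of $\fs$ are the trivial representation, the spin or half-spin representations of the factors of type (O), and the exterior powers $\wedge^kR$, $0<k<n$, of the factors of type (U). On each conjugate of a test representation, $m$ acts by zero or has exactly two eigenvalues $a$ and $a+1$.

We call the spin and half-spin representations and the middle powers $\wedge^{n/2}R$ \emph{balanced}. For these, the two eigenvalues are $\pm\frac12$.

The group $\Gamma$ acts on the isomorphism classes of representations of $\fs$, and on the characters of $G$, through a finite quotient in which $\iota$ is central. Choose a Galois CM field $L$ such that these actions factor through $\Gal(L/\Q)$. A \emph{twist} of a test representation $U$ is a function $f:\Gal(L/\Q)\to\Q$ such that, for every $\sigma$,
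\[
f(\sigma)+f(\iota\sigma)=1\quad\text{and the eigenvalues of $m+f(\sigma)$ on ${}^\sigma U$ lie in $\{0,1\}$.}
\]
If $m$ has eigenvalues $a,a+1$ on ${}^\sigma U$, then $f(\sigma)=-a$ is forced. This is consistent with the first condition because $\overline m=-m$. On each remaining pair $\{\sigma,\iota\sigma\}$ we may assign the values $0$ and $1$ in either order. So twists exist and are finite in number.

The following construction is due to Deligne \cite[\S2.3]{De79}. The half twists of van Geemen \cite{vG}, used in \cite{Ji} for anti-Weil fourfolds, are special cases.

\begin{lemma}\label{twist}
There is an abelian variety $B=A\times B_0$ over $\qbar$ with the following properties.
\begin{enumerate}
\item The map $\MT(B)\to G$ is an isomorphism on derived Lie algebras.
\item For each test representation $U$ and each twist $f$, the space $\HH^1(B,\qbar)$ has an irreducible constituent $U_f$ whose restriction to $\fs$ is $U$. On it, the connected centre of $\MT(B)$ acts through the rational character whose function is $f$.
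\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the $\Q$-torus whose character group is the lattice generated by the right translates of all the twists. Evaluation at $1\in\Gal(L/\Q)$ defines $m_S\in\Lie S_\CC$. Let $\widetilde G$ be the simply connected cover of $G^{\mathrm{der}}$. By restriction of scalars we obtain a $\Q$-representation $W_0$ of $\widetilde G\times S$ whose constituents over $\qbar$ are the conjugates of all the $U\otimes f$.

On $W_{0,\CC}$ the element $m+m_S$ has eigenvalues $0$ and $1$, and its complex conjugate is $1-(m+m_S)$. So its eigenspaces define a Hodge structure of type $\{(1,0),(0,1)\}$. Conjugation by the Weil operator is a Cartan involution on the image of $\widetilde G$. The image of $S$ is compact modulo homotheties, since $L$ is a CM field. By \cite[\S1.1]{De79} the Hodge structure is polarizable. Hence $W_0=\HH^1(B_0,\Q)$ for a complex abelian variety $B_0$.

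The Lie algebra of $\MT(A\times B_0)$ lies in the image of $\Lie G\oplus\Lie S$ and surjects onto $\Lie G$. This gives (1) and (2).

By (1), the morphism of Shimura varieties induced by $\MT(A\times B_0)\to G$ has finite fibres at finite level. So do the morphisms from both Shimura varieties to Siegel modular varieties. All these morphisms are defined over $\qbar$. As the point given by $A$ is algebraic, so is the point given by $A\times B_0$. Thus $B_0$ is defined over $\qbar$.
\end{proof}

\subsection{Two Irreducibility Criteria}

\begin{lemma}\label{spin}
Let $\fk\subset\mathfrak{so}_n(\CC)$ be semisimple, with $n=3$ or $n\geq6$. Suppose that the spin representation is irreducible under $\fk$ if $n$ is odd, and that the two half-spin representations are irreducible and non-isomorphic if $n$ is even. Then $\fk=\mathfrak{so}_n(\CC)$.
\end{lemma}

\begin{proof}
As a $\fk$-module, the Clifford algebra is $\wedge^\bullet\CC^n$. By Schur's lemma its invariants have dimension two, so they lie in degrees $0$ and $n$. In particular there is no invariant $4$-form.

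We now use Cartan's construction of symmetric spaces; compare \cite{Kos}. After conjugation, $\fk$ is the complexification of some $\fk_0\subset\mathfrak{so}_n(\R)=\wedge^2\R^n$. Let $p:\wedge^2\R^n\to\fk_0$ be the orthogonal projection. Extend the bracket and the action of $\fk_0$ to $\fk_0\oplus\R^n$ by $[u,v]=\pm p(u\wedge v)$, with the sign that makes the inner product invariant. The only obstruction to the Jacobi identity is the antisymmetrization of $\langle p(u\wedge v),x\wedge y\rangle$. This is an invariant $4$-form, so it vanishes.

As $\fk_0$ fixes no nonzero vector, we obtain a simply connected compact symmetric space with isotropy algebra $\fk_0$. Its real cohomology is $(\wedge^\bullet\R^n)^{\fk_0}$, which is that of a sphere. The only simply connected symmetric spaces with this cohomology are $S^n$ and the five-dimensional space $\mathrm{SU}(3)/\mathrm{SO}(3)$ \cite{Wo}. Since $n\neq5$, the lemma follows.
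\end{proof}

\begin{lemma}\label{wedge}
Let $\fk\subset\mathfrak{sl}(R)$ be semisimple, with $\dim R=n\geq4$ even. If every $\wedge^kR$ is irreducible under $\fk$, then $\fk=\mathfrak{sl}(R)$.
\end{lemma}

\begin{proof}
Let $\mathfrak b\subset\fk$ be a Borel subalgebra with nilradical $\mathfrak n$. A $\mathfrak b$-stable subspace of dimension $k$ gives a highest weight line in $\wedge^kR$. So there is exactly one such subspace $R_k$ for each $k$. The algebra $\mathfrak n$ acts nontrivially on $R_{k+1}/R_{k-1}$, since otherwise this plane would contain two $\mathfrak b$-stable lines. Hence a general element of $\mathfrak n$ has a single Jordan block.

For even $n$, a semisimple subalgebra containing such an element is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$, or $\mathfrak{sl}_2$ acting by $\mathrm{Sym}^{n-1}$ \cite[Theorem 11.6]{Ka}. The last two fix a nonzero vector of $\wedge^2R$, which is excluded.
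\end{proof}

\subsection{The Gap Property for Admissible Groups}

\begin{proposition}\label{surject}
Let $B$ be as in Lemma \ref{twist}. Every linearly dense subgroup $H\subset\MT(B)$ surjects onto every admissible quotient $Q$ of $G$.
\end{proposition}

\begin{proof}
Put $\fk=\Lie(H^{\mathrm{der}})_{\qbar}\subset\fs$. By Lemmas \ref{dense} and \ref{twist}, every test representation is irreducible under $\fk$. Moreover:
\begin{quote}
$(*)$ two distinct test representations with a common twist are non-isomorphic under $\fk$.
\end{quote}
Indeed, the connected centre of $H$ acts by the same character on $U_f$ and $U'_f$.

\emph{Step 1: $\fk$ surjects onto each admissible factor.} The two half-spin representations of a factor have the same twists. So the claim follows from $(*)$ and Lemmas \ref{spin} and \ref{wedge}.

\emph{Step 2: $\fk$ surjects onto the sum of the admissible factors.} A similar use of Deligne's construction appears in \cite{Co} for $\ell$-adic groups. Suppose the claim fails. By Goursat's lemma, the image of $\fk$ in some $\fs_i\oplus\fs_j$ is the graph of an isomorphism, where $i\neq j$ and both factors are admissible.

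Since $\fk$ is defined over $\Q$, its image in ${}^\sigma\fs_i\oplus{}^\sigma\fs_j$ is a graph for every $\sigma\in\Gamma$, and this graph is stable under $\iota$. Hence ${}^\sigma\fs_i$ and ${}^\sigma\fs_j$ have isomorphic real forms.

The two factors have the same type. Indeed, the only possible mixed case is $\mathfrak{so}_6\cong\mathfrak{sl}_4$, where the noncompact real forms are $\mathfrak{su}(2,2)$ for type (O) and $\mathfrak{su}(1,3)$ for type (U). So the isomorphism carries some balanced representation $U$ of $\fs_i$ to a balanced representation $U'$ of $\fs_j$. This also holds for $\mathfrak{so}_8$, because on each side two of the three $8$-dimensional irreducible representations are balanced.

The twists of a balanced representation depend only on which conjugates of its factor are compact. Thus $U$ and $U'$ have a common twist, contradicting $(*)$.

\emph{Step 3: no ternary character is trivial on $H$.} Let $\chi$ be ternary. We can write $\phi_\chi=f-f'$, where $f$ and $f'$ are twists of the trivial representation, that is, CM types of $L$. They give two distinct characters occurring in $\HH^1(B,\qbar)$, whose difference is $\chi$. By Lemma \ref{dense} they remain distinct on $H$.

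By Step 2 the image of $H$ in $Q$ contains $Q^{\mathrm{der}}$. The rational characters of $Q$ that are trivial on $H$ form a $\Gamma$-submodule. It lies in $X^0(Q)$, because $H$ contains the homotheties. By Step 3 and admissibility it is zero. So $H$ surjects onto $Q$.
\end{proof}

\begin{theorem}\label{general}
Let $A$ be an abelian variety over $\qbar$ and let $M\in\langle A\rangle$. If $\MT(M)$ is admissible, then $M$ has the gap property.
\end{theorem}

\begin{proof}
Apply Proposition \ref{stabilizer} to $M\in\langle B\rangle$, with $B$ as in Lemma \ref{twist}. By Proposition \ref{surject}, the stabilizer of $\beta$ surjects onto $\MT(M)$. So $\beta$ is a Hodge class, and $\rho(\alpha)=\beta$.
\end{proof}

\section{Verification of Admissibility}\label{secexamples}

In this section we deduce Theorem \ref{main} from Theorem \ref{general}. We begin with the condition on characters.

\subsection{Ternary Characters}

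\begin{lemma}\label{abelian}
Let $\Delta\subset X^0(G)$ be a simple submodule on which $\Gamma$ acts through an abelian group. Then $\Delta$ contains a ternary character.
\end{lemma}

\begin{proof}
The image of $\Gamma$ is a cyclic group $\langle t\rangle$ of some order $n$. The map $\chi\mapsto\phi_\chi$ identifies $\Delta$ with the unique faithful simple submodule of $\Q[\langle t\rangle]$. The element $\prod_{p\mid n}(1-t^{n/p})$ is killed by every non-faithful character, so it lies in $\Delta$. Its expansion has no repeated terms. So it is nonzero and its coefficients lie in $\{0,\pm1\}$.
\end{proof}

In the next lemma, the argument for prime dimension is Ribet's \cite{Ri}. For $g=4$ we replace the case analysis of \cite[Section 3]{Ji} by a computation with one reflection. The dihedral case is excluded there as well.

\begin{lemma}\label{cm}
If $A$ is a simple CM abelian variety whose dimension $g$ is prime or equal to $4$, then $G$ is admissible.
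\end{lemma}

\begin{proof}
Let $K=\End^\circ(A)$, and let $\chi_\tau$ be the character of $G$ on the $\tau$-eigenline of $\HH^1(A,\qbar)$. The differences $\chi_\tau-\chi_{\overline\tau}$ span $X^0(G)$, and their functions take the values $\pm1$. So $X^0(G)$ is a quotient of a module $P=\Q^g$ on which $\Gamma$ permutes the vectors $\pm e_1,\dots,\pm e_g$ as it permutes the embeddings of $K$.

Lift a given simple submodule of $X^0(G)$ to $\Delta\subset P$. If $\Delta$ contains some $e_i\pm e_j$ with $i\neq j$, then half of this vector maps to a ternary character.

If $\dim\Delta=1$, Lemma \ref{abelian} applies. If $\dim\Delta\geq g-1$, then by transitivity $\Delta^\perp$ is zero or is spanned by a vector $\sum\pm e_i$. So $\Delta$ contains $e_1+e_2$ or $e_1-e_2$. This settles $g=2$. If $g$ is an odd prime, the image of $\Gamma$ contains an element of order $g$. Its characteristic polynomial is $x^g-1$, so no other dimension occurs.

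It remains to treat $g=4$ and $\dim\Delta=2$. Let $J$ be the rational symmetric orthogonal matrix equal to $1$ on $\Delta$ and to $-1$ on $\Delta^\perp$. It commutes with $\Gamma$. Hence its diagonal entries are equal, and so they are zero. Also, all its rows have the same absolute values up to order. Orthogonality of the first row to the others reads
\[
J_{13}J_{23}+J_{14}J_{24}=J_{12}J_{23}+J_{14}J_{34}=J_{12}J_{24}+J_{13}J_{34}=0.
\]
As a linear system in $J_{23},J_{24},J_{34}$, this has determinant $-2J_{12}J_{13}J_{14}$. If the first row had three nonzero entries, the second would have only one. So each row has one or two nonzero entries. If it has one, then $e_1+Je_1=e_1\pm e_j$ lies in $\Delta$.

Suppose each row has two nonzero entries $a,b$. Then $|a|\neq|b|$, because $a^2+b^2=1$ and $a,b\in\Q$. So an element of $\Gamma$ fixing $e_i$ fixes both basis vectors occurring in $Je_i$. The nonzero entries of $J$ form a $4$-cycle, so such an element acts trivially on $P$. Thus $K/\Q$ is Galois of degree $8$.

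If its group is abelian, Lemma \ref{abelian} applies. If it is the quaternion group, then $P$ is simple, contrary to $\dim\Delta=2$. If it is dihedral, each of the four noncentral involutions fixes four of the sixteen CM types of $K$. No type is fixed by two of them, since any two generate a subgroup containing $\iota$. So every CM type of $K$ is imprimitive, contrary to the simplicity of $A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In each case it suffices to show that the Mumford-Tate group is admissible. Lemma \ref{cm} gives class (2).

\emph{Class (3).} Each simple factor of the group of a product is a simple factor of the group of one of its terms. The character module of the product is the sum of those of its terms. By Lemma \ref{abelian}, it is enough to check for each term that the simple factors are admissible and that $\Gamma$ acts on $X^0(G)$ through an abelian group.

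In (a), $G$ is a torus split by an abelian extension. In (b) and (c), the simple factors are copies of $\mathfrak{sl}_2$ and $X^0(G)=0$. In (d), we have $\dim X^0(G)\leq1$ and $\fs=\mathfrak{sl}(V_\tau)$, where $V_\tau\subset\HH^1(A,\qbar)$ is an eigenspace of the imaginary quadratic field; see \cite{MZ} and \cite[Theorem 3]{Ri}. For multiplicities $(1,n-1)$ this factor has type (U). For multiplicities $(2,2)$ it has type (O), with $R=\wedge^2V_\tau$.

\emph{Class (1).} The algebra $K=\End^\circ(A)$ is a CM field of degree $2$, $4$ or $8$, and in degree $2$ the multiplicities are $(2,2)$ or $(1,3)$ \cite{MZ}. Degrees $2$ and $8$ have been treated.

In degree $4$ the eigenspaces $V_\tau$ are planes, so all simple factors are $\mathfrak{sl}_2$. The centre of $G$ acts by scalars on each $V_\tau$. Hence $X^0(G)$ is spanned by the characters $\det V_\tau-\nu$ and has dimension at most $2$. Each of these characters is zero or ternary. A simple submodule is either all of $X^0(G)$ or a line, and Lemma \ref{abelian} covers the second case.

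\emph{Class (4).} The Kuga-Satake variety $A$ of $X$ is defined over $\qbar$, and the Kuga-Satake correspondence is absolute Hodge \cite{An96}. So each $\HH^j(X^r)(k)$, with its de Rham realization, lies in $\langle A\rangle$. By \cite{Za}, the Mumford-Tate group of $T(1)$ is $\mathrm{Res}_{F/\Q}\mathrm{SO}(T)$, and $n=\dim_FT\geq3$. Thus there are no nonzero characters of weight zero. For $n=4$ the simple factors are $\mathfrak{sl}_2$. For $n\neq4,5$ they have type (O), with $R$ an eigenspace of $F$, since $h^{2,0}(X)=1$. \qed

\section{Abelian Surfaces}\label{secsurfaces}

The goal of this section is the second part of Theorem \ref{second}.

\begin{theorem}\label{surfaces}
Let $A$ be an abelian surface over $\qbar$. Let $M\in\langle A\rangle$, $\beta\in M_{\mathrm B}$ and $d\geq1$. There is $\kappa$ with the following property. If $\alpha\in M_{\dR}$ has degree at most $d$ and height at most $N$, where $N\geq2$, and if $\|\rho(\alpha)-\beta\|<N^{-\kappa}$, then $\beta$ is a Hodge class and $\rho(\alpha)=\beta$.
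\end{theorem}

A counterexample will place the direction of a period close to an algebraic curve in $\mathbb P^3$. Points on a curve have algebraic approximations of degree $n$ with an exponent of order $n^2$. We first show that a period direction allows only a smaller exponent. This way of using approximation measures is due to Roy and Waldschmidt \cite{RW}.

\subsection{An Approximation Measure for Period Directions}

\begin{proposition}\label{measure}
Let $A$ be a simple abelian surface over $\qbar$ with universal vector extension $E$. Let $\lambda\in\Lie E_\CC=\CC^4$ be a nonzero period, written in an algebraic basis. There are constants $C$ and $C_n$, for $n\geq1$, such that every $\theta\in\mathbb P^3(\qbar)$ of degree at most $n$ satisfies
\[
-\log\dist(\theta,[\lambda])\leq Cn^{7/4}h(\theta)+C_n.
\]
\end{proposition}

The proof combines known devices: the additive factors of Hirata-Kohno \cite{HK}, the periodic extrapolation of Philippon and Waldschmidt \cite{PW}, the Chudnovskys' change of variables as used in \cite{Ga}, and Laurent's interpolation determinants.

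\begin{proof}
Constants in this proof do not depend on $\theta$, $n$ or the parameters below. Let $z_0,\dots,z_3$ be the coordinates on $\Lie E$. We may assume that $[\lambda]=(1:\xi_1:\xi_2:\xi_3)$, that $\theta=(1:\theta_1:\theta_2:\theta_3)$, and that $|\theta_i-\xi_i|\leq e^{-t}$ with $t\geq0$. We must bound $t$.

Take a projective embedding of $E$ as in \cite{Se}, with affine coordinates regular at the origin. Choose four algebraically independent coordinates $x_1,\dots,x_4$. They are polynomials of bounded degree along the fibres of $E\to A$. There is a theta function $\vartheta$ with $\vartheta(0)\neq0$ such that $\vartheta(z)$ and the $\vartheta(z)x_i(\exp z)$ are entire and bounded by $e^{C(1+|z|^2)}$.

Let $\delta\leq D$ be large integers and put $T=\lceil C'\delta^{3/2}D\rceil$, where $C'\geq1$ is a constant fixed in Step 1. Consider the functions
\[
\varphi^\theta_{a,b}(z)=\prod_{i=1}^3(z_i-\theta_iz_0)^{a_i}\prod_{i=1}^4x_i(\exp z)^{b_i},\qquad|a|\leq\delta,\quad|b|\leq D.
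\]
Their number $L$ lies between $c\delta^3D^4$ and $C\delta^3D^4$. Fix algebraic local parameters $y_1,\dots,y_4$ of $E$ at the origin. Let $\mathcal M(\theta)$ be the matrix whose $L$ columns list the Taylor coefficients in $y$, of order at most $T$, of these functions.

\emph{Step 1: $\mathcal M(\theta)$ has rank $L$.} Otherwise a polynomial of bidegree at most $(\delta,D)$, nonzero on $\mathbf G=\mathbb G_a^3\times E$, vanishes at the origin to order greater than $T$ along the graph $\mathcal W$ of $z\mapsto(z_i-\theta_iz_0)_i$. Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} then gives a connected algebraic subgroup $\mathbf G'\neq\mathbf G$ with
\[
T^s\,\mathcal H(\mathbf G';\delta,D)\leq C\delta^3D^4,\qquad s=\dim\mathcal W/(\mathcal W\cap\Lie\mathbf G').
\]
Here $\mathcal H$ is the degree for the polarization of bidegree $(\delta,D)$. It is at least $D^k\delta^{\dim\mathbf G'-k}$, where $k$ is the dimension of the image of $\mathbf G'$ in $E$.

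Suppose $\mathbf G'$ surjects onto $A$. Then $\mathbf G/\mathbf G'$ is a vector group. Since $E$ has no nonzero homomorphism to a vector group, $\mathbf G'\cong\mathbb G_a^{3-s}\times E$ with $s\geq1$. The inequality gives $T\leq C\delta$.

Otherwise $\mathbf G'$ maps to zero in the simple surface $A$. Then $s\geq2$ and $k\geq4-s$, so $T^2D^2\leq C\delta^3D^4$. Both cases are impossible when $C'$ is large.

\emph{Step 2: a lower bound.} Let $\Delta$ be a nonzero $L\times L$ minor of $\mathcal M(\theta)$. The functions $x_i$ and the coefficients of the forms $dz_i$ are algebraic power series in $y$ over a fixed number field. By Eisenstein's theorem there is an integer $q$ such that their parts of degree $k$ have denominator $q^{k+1}$. So the part of degree $k$ of $z_i$ has denominator $kq^k$.

If $k_1\geq\dots\geq k_r\geq1$ have sum at most $T$, then $k_j\leq T/j$. For $r\leq\delta$ their product therefore divides
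\[
\prod_{j\leq\delta}\mathrm{lcm}(1,\dots,\lfloor T/j\rfloor)\leq e^{CT\log2\delta}.
\]
Thus the entries of $\mathcal M(\theta)$ are polynomials in $\theta$ of degree at most $\delta$. Their coefficients have a common denominator at most $e^{CT\log2\delta}$, and all conjugates of the coefficients are bounded by $e^{CT}$. Liouville's inequality gives
\begin{equation}\label{lower}
\log|\Delta|\geq-CnL\bigl(T\log2\delta+\delta h(\theta)\bigr).
\end{equation}

\emph{Step 3: an upper bound.} The functions $\varphi^\xi_{a,b}$ are invariant under translation by $\lambda$. Use coordinates $u_0,\dots,u_3$ with respect to a basis $\lambda,v_1,v_2,v_3$, where $v_2,v_3$ span the kernel of $\Lie E_\CC\to\Lie A_\CC$. The $\varphi^\xi_{a,b}$ are polynomials of degree at most $CD$ in $u_2,u_3$.

Let $\mathcal K\subset\CC^L$ consist of the vectors $p$ for which $\varphi=\sum p_{a,b}\varphi^\xi_{a,b}$ has no term $u^l$ with $l_0<\eta T$ and $l_1\leq T$. This imposes at most $C\eta T^2D^2$ conditions. For a small constant $\eta>0$ we therefore have $\dim\mathcal K\geq L/2$.

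Let $p\in\mathcal K$ be a unit vector, and expand the entire function
\[
\vartheta^D\varphi=\sum_{l'}F_{l'}(u_0)\,u_1^{l_1}u_2^{l_2}u_3^{l_3},\qquad l'=(l_1,l_2,l_3).
\]
Cauchy's inequality gives $|F_{l'}(u_0)|\leq e^{CT+CD|u_0|^2}$. For $|l'|\leq T$, periodicity shows that $F_{l'}$ vanishes to order at least $\eta T$ at every integer. Apply the Schwarz lemma on the disc of radius $5S$ with the zeros in $[-S,S]$, where $S\geq1$ is an integer. For $|u_0|\leq1$ we get
\[
|F_{l'}(u_0)|\leq2^{-2\eta TS}e^{CT+CDS^2}.
\]
Take $S=\lfloor\eta'T/D\rfloor$ with a small constant $\eta'>0$. The bound becomes $\exp(CT-cT\delta^{3/2})$.

Dividing by $\vartheta^D$ and passing from $u$ to $y$ multiplies the bound for the Taylor coefficients of order at most $T$ by at most $e^{CT}$. Also $\|\mathcal M(\theta)-\mathcal M(\xi)\|\leq e^{CT-t}$. Hence
\[
\|\mathcal M(\theta)p\|\leq\exp\bigl(CT-\min(cT\delta^{3/2},t)\bigr).
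\]
Hadamard's inequality, in an orthonormal basis extending one of $\mathcal K$, gives
\begin{equation}\label{upper}
\log|\Delta|\leq CLT-\tfrac L2\min(cT\delta^{3/2},t).
\end{equation}

\emph{Step 4: the parameters.} Take $\delta=\lceil C''n^{7/10}\rceil$ and $D=\max(\delta,\lceil\delta^{-1/2}h(\theta)\rceil)$. Then $\delta h(\theta)\leq T\leq C(\delta h(\theta)+\delta^{5/2})$. By \eqref{lower} and \eqref{upper},
\[
\min(cT\delta^{3/2},t)\leq CnT\log2\delta.
\]
If the constant $C''$ is large, then $c\delta^{3/2}>Cn\log2\delta$ for all $n$. So the minimum is $t$, and $t\leq Cn^{7/4}h(\theta)+C_n$.
\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}

We use the following result of Diaz. Note that $\deg(\zeta)h(\zeta)$ is the logarithm of the Mahler measure of $\zeta$.

\begin{theorem}[\cite{Di}]\label{diaz}
Let $s\in\CC$ with $|s|\leq1$, let $n\geq50$ be an integer, and let $\Lambda$ be a real number with $e^\Lambda\geq\max(n+1,5^{100})$. There is an algebraic number $\zeta$ of some degree $n'\leq n$, with $n'h(\zeta)\leq\Lambda$, such that
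\[
\log|s-\zeta|\leq-\tfrac6{1000}\bigl(nn'h(\zeta)+n'\Lambda\bigr).
\]
\end{theorem}

If $\End(A)\neq\Z$, then $A$ is isogenous to a variety in class (2) or (3) of Theorem \ref{main}. So assume $\End(A)=\Z$. Then $G=\MT(A)=\mathrm{GSp}_4$.

Put $\varepsilon=\|\rho(\alpha)-\beta\|$, and suppose that $\varepsilon<N^{-\kappa}$ with $\kappa$ large. By Proposition \ref{stabilizer} with $B=A$, we may assume that $\beta$ is not a Hodge class, and that the identity component $H$ of its stabilizer is linearly dense. We derive a contradiction. Constants may now depend on $\beta$ and $d$.

By Lemma \ref{dense}, $H^{\mathrm{der}}$ is a proper semisimple subgroup of $\mathrm{Sp}_4$ acting absolutely irreducibly. So it is a form of $\mathrm{SL}_2$ acting by $\mathrm{Sym}^3$. Its closed orbit in $\mathbb P(\HH_1(A,\qbar))$ is a twisted cubic $\mathcal C$, defined over $\Q$ and preserved by the whole stabilizer of $\beta$.

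This curve has genus zero and odd degree, so it has a rational point $[\gamma]$ with $\gamma\in\HH_1(A,\Z)$. In a suitable rational basis, $\mathcal C$ is the closure of the image of $s\mapsto v(s)=(1:s:s^2:s^3)$. We regard homology classes as linear forms on cohomology. Then $\lambda=\gamma\circ\rho$ is a nonzero period of the universal vector extension of $A$, and it does not depend on $\alpha$.

By Proposition \ref{stabilizer} and Lemma \ref{heights}, there is $\omega\in\Omega(\qbar)$ of bounded degree and of height at most $N^C$ with $\omega(\alpha)=\beta$. The element $g=\rho\omega^{-1}\in G(\CC)$ satisfies $\|g^{\pm1}\|\leq N^C$ and $\|g\beta-\beta\|=\varepsilon$. The equations of $\mathcal C$ vanish at $\gamma\circ g'$ for every $g'$ fixing $\beta$. The Nullstellensatz, applied to these fixed data, gives
\[
\dist([\gamma\circ g],\mathcal C)\leq N^C\varepsilon^{1/C}.
\]
After reversing the coordinates if necessary, a nearest point of $\mathcal C$ is $v(s)$ with $|s|\leq1$.

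Apply Theorem \ref{diaz} to $s$ with $\Lambda=\kappa'\log N$, where $n$ and $\kappa'$ will be chosen below. Put $\theta=v(\zeta)\circ\omega$. Its degree is at most $Cn'$, and $h(\theta)\leq3h(\zeta)+C\log N$. Since $\lambda=(\gamma\circ g)\circ\omega$, we have
\[
\dist(\theta,[\lambda])\leq N^C\bigl(\varepsilon^{1/C}+|s-\zeta|\bigr).
\]
If $\kappa$ is large in terms of $n$ and $\kappa'$, then $\varepsilon^{1/C}$ also satisfies the bound of Theorem \ref{diaz}. Proposition \ref{measure} now yields
\[
\tfrac6{1000}\bigl(nn'h(\zeta)+\kappa'\log N\bigr)\leq Cn^{3/4}n'h(\zeta)+C_n\log N.
\]
Here $C$ is independent of $n$, and neither constant depends on $\kappa'$. Choose $n$ with $\frac6{1000}n>Cn^{3/4}$, and then $\kappa'$ with $\frac6{1000}\kappa'>C_n$, both large enough for Theorem \ref{diaz}. This is the desired contradiction. \qed

\end{document}
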